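\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\MS}{\mathrm{SS}}

\begin{document}
\title[Jets of the discriminant and a microlocal trace formula]{Motivic zeta functions, jets of the discriminant, and a microlocal trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
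\maketitle

\section{Introduction}
Let $f$ be a non-constant complex polynomial in $n$ variables, with zero scheme $X_s$. The motivic zeta function of Denef and Loeser \cite{DL3} is the series
$$Z(T)=\sum_{d>0}[\cX_{d,1}]\,\LL^{-nd}\,T^d,$$
where $\cX_{d,1}$ is the variety of $d$-jets $\psi$ on $\A^n$ such that $f(\psi)\equiv t^d$ modulo $t^{d+1}$. According to the monodromy conjecture, its poles should be governed by the monodromy of the Milnor fibration of $f$. The conjecture was first proved for plane curves \cite{Loeser}. Recent progress concerns hyperplane arrangements \cite{DY}, poles of high order \cite{Est}, and poles coming from the log canonical model \cite{BSZ}.

For arbitrary $f$, the basic link between the two sides is a theorem of Denef and Loeser \cite{DLLef}: the Euler characteristic of $\cX_{d,1}$, over a point of $X_s$, is the Lefschetz number of the $d$-th power of the monodromy. Nicaise and Sebag \cite{NiSe} recognized this as a case of a trace formula for rigid varieties over $\C((t))$, and identified the coefficients of $Z(T)$ with motivic integrals of Gelfand-Leray forms.

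The trace formula retains only the Euler characteristic of these integrals. As long as we look at a single degeneration, topology cannot tell us everything: the zeta function is not a topological invariant \cite{ACLM}, and we will see that the monodromy diffeomorphism does not even decide whether there is a rational point (Proposition \ref{k3}). One remedy is to use the symplectic monodromy and its Floer homology \cite{McL,BFLN,FP}. In this article we keep the ordinary monodromy, and we let the degeneration vary instead. We prove that the full cohomology of the varieties of jets is then controlled by Picard-Lefschetz theory and by the trace formula. Our results hold for arbitrary singularities in any dimension. They concern the cohomological and Hodge realizations of the coefficients of $Z(T)$, and we do not obtain a new case of the monodromy conjecture.

Let us describe the results in the simplest setting. Let $V$ be the space of polynomials of degree at most $e$ in $n$ variables, with $e\geq 2$, and put $R_m=\C[t]/(t^m)$ and $V_m=V\otimes R_m$. For $b\in V_m$, denote by $Z_m(b)$ the variety of solutions of $b=0$ in $R_m^n$. For $m=d+1$ and $f\in V$, the variety $Z_m(f-t^d)$ is $\cX_{d,1}$, and $Z_m(f)$ is the jet scheme $\cL_d(X_s)$. Put
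$$\vol_m(b)=[Z_m(b)]\,\LL^{-m(n-1)}$$
in the Grothendieck ring of mixed Hodge structures.

Let $\Delta\subset V$ be the discriminant. If $mn$ is even, let $S_m\subset V_m$ be the set of jets contained in $\Delta$ and centered at a general point of $\Delta$. If $mn$ is odd, take instead the jets that have contact of order exactly $m-1$ with $\Delta$ at a general point. The vanishing cycle of a node defines a local system of rank one on $S_m$, and we denote by $\cI_m$ its intersection complex on the closure of $S_m$.

Our first result is a Picard-Lefschetz formula for motivic integrals (Theorem \ref{pl}). For \emph{every} $b\in V_m$ and every $m\geq 2$, it states that
$$\vol_m(b)-\vol_{m-1}(b)=\LL^{m-\lceil mn/2\rceil}\left([\cI_{m,b}]-\LL^{-1}[R\Gamma_c(b+\C t^{m-1},\cI_m)]\right).$$
Thus the zeta function of an arbitrary singularity is obtained from that of a node by intermediate extension. The theorem is proved for hyperplane sections of any smooth affine or projective variety whose dual is a hypersurface. In particular, it computes the volume Poincar\'e series of every degenerating Calabi-Yau hypersurface (Corollary \ref{cy}).

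Our second result is a microlocal form of the trace formula (Theorem \ref{micro}). For $i\leq m$, let $\Lambda_i(b)$ be the trace of the monodromy operator on the \'etale cohomology of the affinoid tube $\{|b|\leq |t|^i\}$ in the unit polydisc. We show that, along the strata of a Whitney stratification of $V_m$, the cohomology groups of $Z_1(b),\ldots,Z_m(b)$ are locally constant \emph{if and only if} the Lefschetz numbers $\Lambda_1(b),\ldots,\Lambda_m(b)$ are. This holds with coefficients in any field. Moreover, the Betti numbers of $Z_m(b)$ are bounded by explicit Euler integrals of these Lefschetz numbers.

Both theorems rest on one observation. The difference between the cohomology of $Z_m(b)$ and that of $Z_{m-1}(b)$ is the stalk of a Fourier transform, namely that of the constant sheaf on the jet scheme of a smooth cone. Hence it is perverse, so that its Euler characteristic involves no microlocal cancellation. It is also simple up to sheaves that are constant in a fixed direction, so that it can be identified on the locus of nodal hypersurfaces.

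For $m=1$, this is Brylinski's approach to Lefschetz theory \cite{Bry}. The method of extending an identity from a generic locus by perversity is due to Ng\^o, who combined it with the Fourier transform in \cite{NgoJY}; see also \cite{Ngo}. The closest results known to us are the support theorems for Hilbert schemes of planar curves \cite{MY,MS1}, and the perversity of the affine Springer sheaf \cite{BKV}. Intersection complexes of arc spaces were studied in \cite{BNS}. For the relation between characteristic cycles and discriminants, see \cite{MS2}.

The paper is organized as follows. Section \ref{prel} collects the facts on constructible sheaves that we need. In Section \ref{primitive}, we introduce the primitive complex of a linear system and compute its Fourier transform (Proposition \ref{fourier}). The Picard-Lefschetz formula is proved in Section \ref{secpl}, and the microlocal trace formula in Section \ref{sectrace}. Section \ref{app} gives the applications to motivic zeta functions, to Calabi-Yau hypersurfaces, and to rational points.

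\section{Preliminaries}\label{prel}
\subsection{Notation and conventions}
We put $R=\C[[t]]$, $K=\C((t))$ and $R_m=R/(t^m)$ for $m\geq 1$, and we fix a topological generator $\varphi$ of the absolute Galois group of $K$. If $Y$ is a complex variety, then $Y_m$ denotes the scheme of $R_m$-valued points of $Y$, that is, the jet scheme $\cL_{m-1}(Y)$. The origin of a jet $y$ is denoted by $y_0$. If $Y$ is smooth of dimension $n$, then $Y_m\to Y_{m-1}$ is a torsor under the pullback of the tangent bundle, for $m\geq 2$.

Sheaves are taken in the complex topology, with coefficients in a field $\kk$. When $\kk=\Q$, all our complexes underlie complexes of mixed Hodge modules \cite{Saito}. The functor to the underlying complex is conservative and commutes with the six operations. If $M$ is a complex of mixed Hodge structures, we write $[M]$ for its class in the Grothendieck ring. From now on, for a variety $Z$, the symbol $[Z]$ stands for $[R\Gamma_c(Z,\Q)]$, and $\LL=[\A^1]$.

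We denote by $\kappa:\C^{\times}\to\C$ the inclusion. We will often use that
\begin{equation}\label{basic}
R\Gamma_c(\C,R\kappa_*\kk)=0.
\end{equation}

\subsection{The Fourier-Sato transform}\label{fs}
Let $E$ be a complex vector bundle on a variety, and let $F$ be a monodromic constructible complex on $E$, i.e.\ one whose cohomology is locally constant along the $\C^{\times}$-orbits. Its Fourier-Sato transform is the complex
$$F^{\wedge}=Rp_{2!}\left((p_1^{*}F)_{\{\mathrm{Re}\langle\cdot,\cdot\rangle\leq 0\}}\right)$$
on $E^{\vee}$, where $p_1$ and $p_2$ are the projections of the fiber product of $E$ and $E^\vee$. We need the following properties; see \cite[\S 3.7 and 10.3.18]{KS} and \cite{Bry}.
\begin{enumerate}
\item If $q:E\to E'$ is a surjection with kernel of rank $k$, then $(q^*G)^{\wedge}$ is the extension by zero of $G^{\wedge}[-2k]$ from $E'^{\vee}\subset E^{\vee}$.
\item If $F$ is supported on a subbundle $E'$, then $F^{\wedge}$ is a pullback from the quotient $E'^{\vee}$ of $E^{\vee}$.
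\item If $E$ is a vector space, then $F\mapsto F^{\wedge}[\dim E]$ is an equivalence between the categories of monodromic constructible complexes, exact for the perverse $t$-structures.
\end{enumerate}

\subsection{Micro-supports}\label{ms}
Let $F$ be a constructible complex on a complex vector space $B$. Denote by $\chi(F)$ the function that sends a point to the Euler characteristic of the stalk. We take strata to be connected. The facts below can be found in \cite[Ch.~8--10]{KS} and \cite{Sch}.

Choose an algebraic Whitney stratification adapted to $F$. The micro-support $\MS(F)\subset T^*B$ is the union of the closures of the conormal bundles of those strata whose normal Morse datum is non-zero. The Euler characteristic of this Morse datum depends only on $\alpha=\chi(F)$. Keeping only the strata for which this number is non-zero, we obtain the support $\Ch(\alpha)$ of the characteristic cycle of $\alpha$. So $\Ch(\chi(F))\subset \MS(F)$. The normal Morse data of a perverse sheaf are concentrated in one degree, and therefore
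\begin{equation}\label{perv}
\MS(F)=\Ch(\chi(F))\quad\mbox{if a shift of $F$ is perverse.}
\end{equation}
Finally, given any algebraic Whitney stratification of $B$, the cohomology sheaves of $F$ are locally constant on the strata if and only if $\MS(F)$ lies in the union of their conormal bundles. This is \cite[8.4.1]{KS}, since complex Whitney stratifications are $\mu$-stratifications \cite{Tei,Tro}.

The nearby cycle functor $\psi_z$ of a function $z$ acts on constructible functions, by Euler integration over Milnor fibers. For a constructible function $\alpha$, a point $b\in B$, and general affine coordinates $z_1,z_2,\ldots$ centered at $b$, we put
$$e_p(\alpha,b)=(\psi_{z_p}\cdots\psi_{z_1}\alpha)(b),\qquad \gamma_p(\alpha,b)=(-1)^p\left(e_p(\alpha,b)-e_{p+1}(\alpha,b)\right).$$
Here $e_0(\alpha,b)=\alpha(b)$, and $e_p=0$ for $p>\dim B$.

\begin{lemma}[Massey \cite{Mas}]\label{morse}
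If $P$ is a perverse sheaf on $B$, then $\dim H^{-p}(P)_b\leq \gamma_p(\chi(P),b)$ for all $p\geq 0$.
\end{lemma}
\begin{proof}
The complex $\psi_{z_p}\cdots\psi_{z_1}P[-p]$ is perverse. Since $z_{p+1}$ is general, its vanishing cycles along $z_{p+1}$ are zero on a punctured neighbourhood of $b$, so that their stalk at $b$ sits in a single degree. Thus, if $A_p=(\psi_{z_p}\cdots\psi_{z_1}P)_b$, the homotopy fiber of $A_p\to A_{p+1}$ is concentrated in degree $-p$. Its dimension is then $\gamma_p(\chi(P),b)$. The stalk $P_b=A_0$ is an iterated extension of these homotopy fibers.
\end{proof}

\section{The primitive complex of a linear system}\label{primitive}
Let $V$ be a complex vector space of dimension $N$, and let $\PP$ be the projective space of lines in $V^{\vee}$. We fix a non-zero subspace $V'\subset V$, and a smooth irreducible variety $Y$ of dimension $n\geq 1$, closed in the complement of the base locus of $V'$ in $\PP$. Two cases are of interest.
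\begin{itemize}
\item In the \emph{projective case}, $V'=V$.
\item In the \emph{affine case}, $\dim V'=1$. Then $Y$ is affine, and we regard the elements of $V$ as functions on $Y$, with $V'$ the constants.
\end{itemize}
The setting of the introduction is the affine case with $Y=\A^n$.

Fix $m\geq 1$. We put $V_m^{\vee}=V^{\vee}\otimes R_m$ and $V_m=V\otimes R_m$ in duality over $\C$, by letting $\langle v,b\rangle$ be the coefficient of $t^{m-1}$ in $v(b)$. We put
$$W=t^{m-1}V'\subset V_m.$$
A point $y$ of $Y_m$ defines a free $R_m$-submodule $E_y\subset V_m^{\vee}$ of rank one. These modules form a vector bundle $E$ of rank $m$ on $Y_m$. For $b\in V_m$, we denote by $b(y)$ the restriction of $b$ to $E_y$. It is an element of $\mathrm{Hom}_{R_m}(E_y,R_m)=E_y^{\vee}$, and we obtain a surjection of vector bundles
$$ev:Y_m\times V_m\to E^{\vee}.$$
Consider the subbundles
$$Z_m=\{(y,b)\,|\,b(y)=0\}\quad\subset\quad Z'_m=\{(y,b)\,|\,b(y)\equiv 0 \bmod t^{m-1}\}.$$
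The second one is the inverse image of the line bundle $(E/tE)^{\vee}\subset E^{\vee}$. It is smooth, of dimension
$$d_m=m(n+N-1)+1,$$
and $Z_m$ is a smooth divisor in $Z'_m$. We write $Z_m(b)$ and $Z'_m(b)$ for the fibers over $b$. For $i\leq m$, we write $Z_i(b)$ for the fiber of $Z_i$ over the truncation of $b$, and we put
$$\vol_i(b)=[Z_i(b)]\,\LL^{-i(n-1)}.$$

\begin{definition}
Let $j:Z'_m\setminus Z_m\to Z'_m$ be the inclusion, and $\pi:Z'_m\to V_m$ the projection. The primitive complex of level $m$ is
$$\cQ_m=R\pi_!Rj_*\kk.$$
\end{definition}
Since $Z_m$ is a smooth divisor, there is a distinguished triangle
\begin{equation}\label{triangle}
R\pi_!\kk_{Z'_m}\longrightarrow \cQ_m\longrightarrow R\pi_!\kk_{Z_m}(-1)[-1]\longrightarrow
\end{equation}
For $m\geq 2$, the variety $Z'_m(b)$ is an affine bundle of rank $n$ over $Z_{m-1}(b)$. Hence, for $\kk=\Q$,
\begin{equation}\label{stalk}
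[\cQ_{m,b}]=[Z'_m(b)]-\LL\,[Z_m(b)]=\LL^{m(n-1)+1}\left(\vol_{m-1}(b)-\vol_m(b)\right).
\end{equation}

Let $C\subset V^{\vee}\setminus\{0\}$ be the punctured cone over $Y$. Its jet scheme $C_m$ is smooth and irreducible of dimension $m(n+1)$, and is identified with $E\setminus tE$. As $C$ is closed in the complement of the annihilator of $V'$, the variety $C_m$ is closed in $V_m^{\vee}\setminus W^{\perp}$. Let $F_m$ be the extension by zero of $\kk_{C_m}[m(n+1)]$ to $V_m^{\vee}$.

\begin{prop}\label{fourier}
There is an isomorphism $F_m^{\wedge}[mN]\cong \cQ_m[d_m]$.
\end{prop}
\begin{proof}
Factor the projection $C_m\times V_m\to V_m$ through $Y_m\times V_m$. By proper base change,
$$F_m^{\wedge}\cong Rpr_!\,ev^*\left((\kk_{E\setminus tE})^{\wedge}\right)[m(n+1)],$$
where $pr:Y_m\times V_m\to V_m$ is the projection, and the transform on the right is taken in the bundle $E$.

Put $L=E/tE$, and let $0$ denote its zero section. The transform of $\kk_L$ is the constant sheaf on the zero section of $L^{\vee}$, placed in degree $2$. The transform of $\kk_0$ is $\kk_{L^\vee}$, and the restriction $\kk_L\to\kk_0$ is transformed into the Gysin morphism. Hence $(\kk_{L\setminus 0})^{\wedge}[1]$ is the derived direct image of the constant sheaf on $L^{\vee}\setminus 0$.

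The sheaf $\kk_{E\setminus tE}$ is the pullback of $\kk_{L\setminus 0}$. By property (1) of Subsection \ref{fs}, and since $ev$ is smooth, $ev^*((\kk_{E\setminus tE})^{\wedge})$ is the extension by zero from $Z'_m$ of $Rj_*\kk[-1-2(m-1)]$. It remains to note that $m(n+1)-2m+1+mN=d_m$.
\end{proof}

We say that a complex on $V_m$ is \emph{$W$-constant} if its cohomology sheaves are constant on each coset of $W$. The cosets are affine spaces, so this property is stable under extensions.

\begin{cor}\label{simple}
\begin{enumerate}
\item In the affine case, $\cQ_m[d_m]$ is a perverse sheaf.
\item In general, among the composition factors of all the perverse cohomology sheaves of $\cQ_m$, counted with multiplicity, at most one is not $W$-constant.
\end{enumerate}
\end{cor}
\begin{proof}
In the affine case $W^{\perp}$ is a hyperplane, so the immersion $C_m\to V_m^{\vee}$ is affine, and $F_m$ is perverse by \cite[4.1.3]{BBD}. In general, the restriction of $F_m$ to $V_m^{\vee}\setminus W^{\perp}$ is a simple perverse sheaf. Thus all composition factors of the perverse cohomology of $F_m$, except one, are supported in $W^{\perp}$. Both statements now follow from Proposition \ref{fourier} and properties (2) and (3) of Subsection \ref{fs}.
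\end{proof}

\section{A Picard-Lefschetz formula for motivic integrals}\label{secpl}
In this section, $\kk=\Q$ and $m\geq 2$. Let $\Delta\subset V$ be the closure of the set of elements whose zero scheme on $Y$ is not a smooth divisor. We assume that $\Delta$ is a hypersurface, and we choose a reduced equation $\delta$. The assumption holds, for instance, for the Veronese embeddings of degree at least two of $\A^n$ and $\PP^n$.

By reflexivity \cite{Katz}, there is a smooth dense open subset $\Delta^o\subset\Delta$ such that the divisor of each $b\in\Delta^o$ has exactly one singular point on $Y$, which is an ordinary double point and depends algebraically on $b$. Let $V_m^o$ be the open set of jets $b\in V_m$ with $b_0\notin\Delta\setminus\Delta^o$, and put
$$D_m=\{b\in V_m^o\,|\,\delta(b)=0\}\quad\subset\quad D'_m=\{b\in V_m^o\,|\,\delta(b)\equiv 0\bmod t^{m-1}\}.$$
These varieties are smooth and irreducible, and $D_m$ is a divisor in $D'_m$. Denote by $\iota:D'_m\setminus D_m\to D'_m$ the inclusion.

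\subsection{Computation on the nodal locus}
\begin{lemma}\label{node}
The restriction of $\cQ_m$ to $V_m^o$ is supported on $D'_m$, where it is isomorphic to
$$R\iota_*\cK_m(-\lceil mn/2\rceil)[-mn].$$
Here $\cK_m$ is a local system of rank one and weight zero, with local monodromy $(-1)^{mn}$ around $D_m$. It is trivial if $m$ is even. If $m$ is odd, it is the local system of vanishing cycles of the quadrics \eqref{quadric} below.
\end{lemma}
\begin{proof}
We first push $Rj_*\Q$ forward, with proper supports, along $(y,b)\mapsto (y_0,b)\in Y\times V_m$. After trivializing $\mathcal{O}(1)$ near $y_0$, we can write $b(y)=c\,t^{m-1}$ on $Z'_m$, and $Rj_*\Q=c^*R\kappa_*\Q$.

If $b_0(y_0)\neq 0$, the fiber over $(y_0,b)$ is empty. If $y_0$ is a smooth point of the divisor of $b_0$, then $c$ is a non-constant affine function on each fiber of $Y_m\to Y_{m-1}$ that meets $Z'_m(b)$, and the stalk vanishes by \eqref{basic}. Hence, over $V_m^o$, the direct image is supported on the set of pairs such that $b_0\in\Delta^o$ and $y_0$ is the node of $b_0$. This set projects isomorphically onto a closed subvariety of $V_m^o$, so we may work locally around the node.

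By the Morse lemma with parameters, there are holomorphic functions $x_1,\ldots,x_n$ on an open subset of $Y\times V$, which are coordinates on the fibers over $V$, such that
$$b(y)=u(b)+x_1^2+\cdots+x_n^2.$$
The function $u$ is a local equation for $\Delta$, and its differential at $b_0$ is $w\mapsto w(y_0)$. The same identity holds for jets, and the jets centered at the node correspond to the vectors $x\in (tR_m)^n$.

Put $r=\lfloor m/2\rfloor$. Consider the locus where $x$ has order $k$, with $1\leq k<r$, and let $\xi\neq 0$ be the leading coefficient of $x$. The translation $x\mapsto x+t^{m-1-k}a$, with $a\in\C^n$, preserves this locus and fixes $\xi$. Since $2(m-1-k)\geq m$, it changes $b(y)$ by $2t^{m-1}\sum_i\xi_ia_i$. By \eqref{basic} again, this locus does not contribute. We may therefore restrict to $x\in(t^rR_m)^n$.

On this subspace $\sum_i x_i^2$ is divisible by $t^{m-1}$. The equations of $Z'_m$ then say that $b\in D'_m$, and we can write $u(b)=\beta\,t^{m-1}$, where $\beta$ is a local equation for $D_m$ in $D'_m$.

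If $m=2r$, then $c=\beta$. The locus that we have kept is a fibration in affine spaces of dimension $rn$ over $D'_m$, and we find $R\iota_*\Q(-rn)[-2rn]$.

If $m=2r+1$, let $\xi$ be the coefficient of $t^r$ in $x$. Then $c=\beta+\sum_i\xi_i^2$, and there are $rn$ further free coefficients. So we find $\beta^*G(-rn)[-2rn]$, where $G$ is the direct image with proper supports of $c^*R\kappa_*\Q$ under the projection $(\xi,\beta)\mapsto\beta$. The complex $G$ is monodromic, so its costalk at $0$ is $R\Gamma_c(\C,G)$. This vanishes by \eqref{basic}, and hence $G=R\kappa_*\kappa^*G$. For $\beta\neq 0$, the Gysin sequence shows that $G_\beta$ is concentrated in degree $n$, where it equals the primitive part of $H_c^{n-1}$ of the affine quadric
\begin{equation}\label{quadric}
\xi_1^2+\cdots+\xi_n^2=-\beta,
\end{equation}
twisted by $\Q(-1)$. This is $\Q(-\lceil n/2\rceil)$, and the monodromy $\xi\mapsto-\xi$ acts on it by $(-1)^n$.

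For a fixed jet $b$, our change of coordinates is algebraic on the jets centered at the node. So the Hodge types of the stalks are the ones we have computed.
\end{proof}

\subsection{The formula}
\begin{definition}
If $mn$ is odd, we put $S_m=D'_m\setminus D_m$. If $mn$ is even, then $\cK_m$ extends to $D'_m$, and we put $S_m=D_m$. In both cases, $\cI_m$ denotes the intersection complex of the closure of $S_m$ in $V_m$, with coefficients in $\cK_m|_{S_m}$. We normalize it so that it equals $\cK_m$ in degree zero on $S_m$.
\end{definition}

For a complex of mixed Hodge modules $M$ on $V_m$, we put
$$(\partial M)(b)=[M_b]-\LL^{-\dim W}\,[R\Gamma_c(b+W,M)].$$
This is the value of $M$ at $b$, minus its mean value on the coset $b+W$.

\begin{theorem}[Picard-Lefschetz formula]\label{pl}
For every $m\geq 2$ and every $b\in V_m$,
$$\vol_m(b)-\vol_{m-1}(b)=\LL^{m-\lceil mn/2\rceil}\,(\partial\cI_m)(b).$$
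\end{theorem}
\begin{proof}
The operator $\partial$ is additive on distinguished triangles. It vanishes on $W$-constant complexes. Indeed, if $M$ is $W$-constant, adjunction identifies $M|_{b+W}$ with the constant complex with fiber $R\Gamma(b+W,M)$, because this can be checked on the underlying sheaves.

Next, we claim that $(\partial\cQ_m)(b)=[\cQ_{m,b}]$. The variety $Z'_m(b+w)$ does not depend on $w\in W$. For each of its points $y$, the elements $w$ with $(b+w)(y)=0$ form an affine hyperplane in $W$, since $V'$ has no base point on $Y$. By \eqref{triangle}, we get
$$[R\Gamma_c(b+W,\cQ_m)]=[Z'_m(b)]\left(\LL^{\dim W}-\LL\cdot\LL^{\dim W-1}\right)=0,$$
which proves the claim.

We now locate the exceptional composition factor of Corollary \ref{simple}(2). Put $h=\lfloor mn/2\rfloor+1$. By Lemma \ref{node}, the restriction of $\cQ_m[d_m]$ to $V_m^o$ is a mixed Hodge module.
\begin{itemize}
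\item If $mn$ is odd, then $R\iota_*\cK_m=\iota_!\cK_m$, and on $V_m^o$ the complex $\cQ_m$ equals $\cI_m(-h)[-mn]$.
\item If $mn$ is even, there are two composition factors on $V_m^o$. One of them is supported on $D_m$, and comes from the cohomology sheaf of $\cQ_m$ in degree $mn+1$, which is $\cK_m(-h)|_{D_m}$.
\end{itemize}
A simple Hodge module whose support meets $V_m^o$ is the intermediate extension of its restriction. So in both cases a shift of $\cI_m(-h)$ is a composition factor of the cohomology modules of $\cQ_m$ on $V_m$, and it contributes $-[\cI_m(-h)]$ to the class of $\cQ_m$.

The underlying perverse sheaf of this factor is simple. It is not $W$-constant: in the notation of the proof of Lemma \ref{node}, translation by $t^{m-1}w$ changes $\beta$ by $w(y_0)$, so each coset of $W$ in $D'_m$ meets both $D_m$ and its complement, and $\cI_m$ has rank one on one of these sets and vanishes on the other. By Corollary \ref{simple}(2), all the other composition factors are $W$-constant. We conclude that
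$$[\cQ_{m,b}]=(\partial\cQ_m)(b)=-\LL^{h}\,(\partial\cI_m)(b).$$
The theorem follows by comparing with \eqref{stalk}.
\end{proof}

\section{A microlocal trace formula}\label{sectrace}
In this section we are in the affine case. We make no assumption on $\Delta$, and $\kk$ is an arbitrary field.

Let $Y_\eta$ be the generic fiber of the $t$-adic completion of $Y\times_{\C}R$. For $b\in V_m$ and $0\leq i\leq m$, choose a lift of $b$ to $V\otimes R$, and consider the tube
$$T_i(b)=\{y\in Y_\eta\,|\,|b(y)|\leq|t|^i\}.$$
It is a smooth affinoid $K$-variety, independent of the lift. We denote by
$$\Lambda_i(b)=\sum_q(-1)^q\,\mathrm{Tr}\left(\varphi\,|\,H^q(\overline{T_i(b)},\Q_\ell)\right)$$
the Lefschetz number of the monodromy on its geometric \'etale cohomology.

The trace formula of Nicaise and Sebag \cite{NiSe}, in the form proved in \cite{Ni}, states the following. If $T$ is a smooth separated quasi-compact rigid $K$-variety, with weak N\'eron model $U$, then the Lefschetz number of $\varphi$ on the cohomology of $\overline{T}$ is the Euler characteristic of the special fiber $U_s$.

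\begin{lemma}\label{trace}
We have $\Lambda_0(b)=\chi(Y)$, and $\Lambda_i(b)=\chi(Z_i(b))$ for $1\leq i\leq m$.
\end{lemma}
\begin{proof}
The case $i=0$ is immediate. For $i\geq 1$, choose a weak N\'eron model $U$ of $T_i(b)$ that maps to the completion of $Y\times_{\C}R$. For each field extension $\C'$ of $\C$, it identifies $U(\C'[[t]])$ with the set of arcs on $Y$ whose truncation lies in $Z_i(b)$. The morphism is an open immersion on generic fibers, so the order of its Jacobian is a constant $a_\nu$ on each connected component $U_\nu$ of $U_s$. The change of variables formula \cite{Sebag} gives
$$[Z_i(b)]\,\LL^{-in}=\sum_\nu[U_\nu]\,\LL^{-n-a_\nu}.$$
Hence $\chi(Z_i(b))=\chi(U_s)$, and we apply the trace formula.
\end{proof}

In particular, $\Lambda_i$ is a constructible function on $V_m$. For $1\leq i\leq m$, let $\cZ_i$ be the pullback to $V_m$ of the complex $R\pi_!\kk_{Z_i}$ on $V_i$. Its stalk at $b$ is $R\Gamma_c(Z_i(b),\kk)$.

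\begin{theorem}[Microlocal trace formula]\label{micro}
Let $m\geq 1$.
\begin{enumerate}
\item We have $\MS(\cQ_m)=\Ch(\Lambda_m-\Lambda_{m-1})$. Outside the zero section of $T^*V_m$,
$$\bigcup_{i=1}^m\MS(\cZ_i)=\bigcup_{i=1}^m\Ch(\Lambda_i).$$
\item Fix an algebraic Whitney stratification of $V_m$. The cohomology sheaves of $\cZ_1,\ldots,\cZ_m$ are locally constant on the strata if and only if $\Lambda_1,\ldots,\Lambda_m$ are constant on the strata. In that case, the mixed Hodge numbers of $H^q_c(Z_i(b),\Q)$ are constant on the strata, for all $q$ and all $i\leq m$.
\item For every $b\in V_m$ and every $p\geq 0$,
$$\dim H^{d_m-p}(\cQ_m)_b\leq(-1)^{d_m}\,\gamma_p(\Lambda_{m-1}-\Lambda_m,b).$$
Consequently,
$$\sum_q\dim H^q_c(Z_m(b),\kk)\leq\sum_q\dim H^q_c(Y,\kk)+\sum_{i=1}^m\sum_{p\geq 0}\left|\gamma_p(\Lambda_{i-1}-\Lambda_i,b)\right|,$$
where the $i$-th term is computed on $V_i$.
\end{enumerate}
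\end{theorem}
\begin{proof}
By \eqref{triangle} and Lemma \ref{trace}, we have $\chi(\cQ_i)=\Lambda_{i-1}-\Lambda_i$. By Corollary \ref{simple}(1), the complex $\cQ_i$ is a shifted perverse sheaf, and so is its pullback to $V_m$, which we denote by the same symbol. Thus \eqref{perv} gives
$$\MS(\cQ_i)=\Ch(\Lambda_i-\Lambda_{i-1})\subset\Ch(\Lambda_i)\cup\Ch(\Lambda_{i-1}).$$
Up to Tate twists, the triangle \eqref{triangle} reads
\begin{equation}\label{step}
\cZ_{i-1}[-2n]\longrightarrow\cQ_i\longrightarrow\cZ_i[-1]\longrightarrow
\end{equation}
for $i\geq 2$. For $i=1$, its first term is the constant complex $R\Gamma_c(Y,\kk)$. By induction on $i$, the set $\MS(\cZ_i)$ lies in the union of the zero section and $\Ch(\Lambda_1),\ldots,\Ch(\Lambda_i)$. Conversely, $\Ch(\Lambda_i)\subset\MS(\cZ_i)$, since $\Lambda_i=\chi(\cZ_i)$. This proves (1).

If the functions $\Lambda_i$ are constant on the strata, then the sets $\Ch(\Lambda_i)$ lie in the union of the conormal bundles of the strata. By (1), so do the sets $\MS(\cZ_i)$, and the cohomology sheaves of $\cZ_i$ are locally constant on the strata by Subsection \ref{ms}. The converse follows from Lemma \ref{trace}. On a smooth variety, a mixed Hodge module whose underlying sheaf is locally constant is a variation of mixed Hodge structure \cite{Saito}, so its Hodge numbers are constant. This proves (2).

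The first inequality in (3) is Lemma \ref{morse} for $P=\cQ_m[d_m]$. A perverse sheaf has no stalk cohomology in positive degrees, so this inequality bounds all the cohomology of $\cQ_{m,b}$. The second inequality follows from \eqref{step}, by induction.
\end{proof}

\section{Applications to motivic zeta functions and rational points}\label{app}
\subsection{The motivic zeta function}
Take $Y=\A^n$, and let $V$ be the space of polynomials of degree at most $e$, with $e\geq 2$. Then $\delta$ is the classical discriminant, and $W=\C t^{m-1}$. The complexes $\cI_m$ depend only on $n$ and $e$.

\begin{cor}\label{zeta}
Let $f\in V$ be non-constant, with zero scheme $X_s$. For $d\geq 1$ and $m=d+1$, we have
\begin{align*}
[\cX_{d,1}]&=[\cL_d(X_s)]+\LL^{\lfloor mn/2\rfloor}\left([\cI_{m,f-t^d}]-[\cI_{m,f}]\right),\\
[\cL_d(X_s)]&=\LL^{n-1}[\cL_{d-1}(X_s)]+\LL^{\lfloor mn/2\rfloor}\,(\partial\cI_m)(f).
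\end{align*}
In particular, the Hodge realization of $Z(T)$ is determined by $[X_s]$ and by the restrictions of the complexes $\cI_m$ to the lines $f+\C t^{m-1}$.
\end{cor}
\begin{proof}
The second formula is Theorem \ref{pl} for $b=f$. To get the first one, subtract it from the same formula for $b=f-t^d$. The two jets have the same truncation and lie in the same coset of $W$, so the mean values cancel.
\end{proof}

\subsection{Calabi-Yau hypersurfaces}
Take $Y=\PP^n$ with $n\geq 2$, and let $V$ be the space of forms of degree $n+1$, so that $W=t^{m-1}V$. Let $F\in V\otimes R$ be a form that is non-zero modulo $t$ and defines a smooth hypersurface $X$ over $K$. Denote by $X_s$ the hypersurface defined by its reduction, and by $\omega$ the Poincar\'e residue form on $X$ associated to $F$.

\begin{cor}\label{cy}
In the Hodge realization,
$$\int_X|\omega|=\LL^{1-n}[X_s]+\sum_{m=2}^{1+\mathrm{ord}_t\,\delta(F)}\LL^{m-\lceil mn/2\rceil}\,(\partial\cI_m)(F).$$
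\end{cor}
\begin{proof}
We recall why the integral equals $\vol_m(F)$ for large $m$. Let $A_a$ be the set of $R$-points of the model $\{F=0\}$ at which the Jacobian ideal of $F$ has order $a$. On $A_a$ the form $\omega$ has order $-a$, so the integral is $\sum_a\mu(A_a)\LL^a$, where $\mu$ is the motivic measure \cite{LS,Sebag}. As $X$ is smooth, the order of the Jacobian ideal is bounded, both on $R$-points and on $Z_m(F)$ for large $m$. By Hensel's lemma, for large $m$ the points of $Z_m(F)$ where this order is $a$ are exactly the jets that agree with a point of $A_a$ modulo $t^{m-a}$. They form a set of class $\mu(A_a)\LL^{(m-a)(n-1)}\LL^{an}$. Summing over $a$ gives the assertion.

Now add up the formulas of Theorem \ref{pl}. The complex $\cI_m$ is supported in the set where $\delta\equiv 0\bmod t^{m-1}$, and this set is stable under $W$. So the terms with $m>1+\mathrm{ord}_t\,\delta(F)$ vanish.
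\end{proof}

Replacing $F(t)$ by $F(t^d)$, we obtain the $d$-th coefficient of the volume Poincar\'e series of \cite{NiSe}, whose poles are the subject of the global monodromy problem of \cite{HN}.

\subsection{Rational points}
Let $g=(g_1,\ldots,g_r)$ be a system of forms of degree $e\geq 1$ in variables $x_1,\ldots,x_h$, with coefficients in $R_m$. Take $Y=\A^{h+r}$, and let $V$ be the space of polynomials of degree at most $e+1$. We attach to $g$ the element $b_g=\sum_\nu y_\nu g_\nu(x)$ of $V_m$.

\begin{cor}\label{points}
Fix an algebraic Whitney stratification of $V_m$ such that $\Lambda_1,\ldots,\Lambda_m$ are constant on the strata. Then the existence of a solution of $g=0$ in $\PP^{h-1}(R_m)$ depends only on the stratum that contains $b_g$.
\end{cor}
\begin{proof}
For $1\leq i\leq m$, put
$$\sigma_i=[\{x\in R_i^h\,|\,g(x)=0\}]\,\LL^{-ih},\qquad\tau_i=[Z_i(b_g)]\,\LL^{-i(h+r)},$$
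and $\sigma_0=\tau_0=1$. Stratifying by the order of $g(x)$, we find
$$\tau_i=\sigma_i+\sum_{k<i}(\sigma_k-\sigma_{k+1})\LL^{k-i},$$
and hence $\tau_i-\LL^{-1}\tau_{i-1}=(1-\LL^{-1})\sigma_i$. By Theorem \ref{micro}(2), the Hodge-Deligne polynomials of the $\tau_i$ depend only on the stratum, and so the same holds for the $\sigma_i$. The variety of solutions $x\in R_m^h$ that are non-zero modulo $t$ has class
$$\LL^{mh}\left(\sigma_m-\LL^{-h}\sigma_{\max(m-e,0)}\right).$$
A variety is empty if and only if its Hodge-Deligne polynomial is zero.
\end{proof}

Corollary \ref{points} uses the Lefschetz numbers of all neighbouring equations. The monodromy of the variety itself is not enough, even if we know it as a diffeomorphism. The example below is built on the familiar fact that the square of a Dehn twist in a $2$-sphere is smoothly trivial, by Atiyah's simultaneous resolution \cite{At}; see also \cite{Sei}.

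\begin{prop}\label{k3}
There are two algebraic families of $K3$ surfaces, smooth over a punctured disc around $t=0$, which are isomorphic as differentiable fiber bundles over a small circle, and such that exactly one of them has a $K$-rational point.
\end{prop}
\begin{proof}
Choose general binary quadratic forms $q_1,q_2,q_3$ in $x_1,x_2$, and general ternary quadratic forms $P_1,P_2,P_3$ in $y_1,y_2,y_3$. Let $X_{s,t}\subset\PP^5$ be defined by
\begin{align*}
x_0x_1+q_1+tP_1&=0,\\
x_0x_2+q_2+tP_2&=0,\\
(t-s^2)^2x_0^2+q_3+tP_3&=0.
\end{align*}
We compare the family with $s=0$ to the family with a small fixed $s\neq 0$.

For $t\neq 0$, rescaling $y$ by $\sqrt t$ identifies $X_{s,t}$ with the surface $\Sigma_a$ obtained by replacing $tP_i$ by $P_i$, and $(t-s^2)^2$ by $a$. By Bertini's theorem, $\Sigma_0$ is smooth away from the point $(1:0:\cdots:0)$. Near this point we solve the first two equations for $x_1$ and $x_2$, and the third one becomes $z_1^2+z_2^2+z_3^2+a=0$ in suitable holomorphic coordinates. In particular, $\Sigma_a$ is a smooth $K3$ surface for small $a\neq 0$.

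Let $B=\{|s|<\varepsilon,\ 0<|t|<\varepsilon^2\}$, with $\varepsilon$ small. The fibers over $B$ are smooth, except along the curve $t=s^2$. On a neighbourhood of this curve $t$ has a square root, equal to $s$ on the curve. So, around its singular locus, the total space is the product of the punctured $s$-disc with the threefold
$$z_1^2+z_2^2+z_3^2+w^2=0,\qquad w=t-s^2.$$
A small resolution of this threefold is submersive over the $w$-line \cite{At}. We obtain a proper submersion onto $B$ that agrees with our family away from the curve. For $0<\rho<|s|^2$, the circles $\{0\}\times\{|t|=\rho\}$ and $\{s\}\times\{|t|=\rho\}$ avoid the curve and are homotopic in $B$. By Ehresmann's theorem, the fiber bundles over them are isomorphic.

Suppose that $s=0$. Substitute $x=(1,t\xi_1,t\xi_2)$ and divide the equations by $t$. Modulo $t$, they become
$$\xi_1+P_1(y)=\xi_2+P_2(y)=P_3(y)=0.$$
Any non-zero isotropic vector $y$ of $P_3$ gives a smooth solution, which lifts to a $K$-point by Hensel's lemma.

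Suppose that $s\neq 0$ is small. Then the conics $x_0x_1+q_1$, $x_0x_2+q_2$ and $s^4x_0^2+q_3$ have no common zero in $\PP^2$. So any solution $(x,y)$ over $R$ has $x\equiv 0\bmod t$. Dividing the equations by $t$, we see that $y$ is a common zero of $P_1,P_2,P_3$ modulo $t$, whence $y\equiv 0\bmod t$. There is no primitive solution, and hence no $K$-point.
\end{proof}

\end{document}
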